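\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hs}{\hat{\mathfrak s}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\vac}{|0\rangle}
\newcommand{\ch}{\operatorname{ch}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\begin{document}
\title[On vacuum modules of length two]
{On vacuum modules of length two and minimal $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gorelik and Kac on the length of vacuum
modules of unitary type. The method also settles the first level below their
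bound, and so yields new simple universal minimal $W$-algebras.
\end{abstract}

\maketitle

\section{Introduction}
Let $\dg$ be one of the complex Lie superalgebras
\begin{equation}\label{list}
\fsl(2|N)\ (N\neq2),\ \ \spo(2|N),\ \ \psl(2|2),\ \
D(2|1,a)\ (a>0),\ \ G(3),\ \ F(4),
\end{equation}
where $N\geq0$. Its even part has an ideal $\fs\cong\fsl_2$ over which the odd
part is a sum of two-dimensional irreducible modules. Scale the invariant form so
that the roots $\pm\theta$ of $\fs$ have square length $2$. All other even roots
then have negative square length. These are the normalizations called
\emph{of unitary type} in~\cite{GK2}. We write $2h^\vee$ for the eigenvalue of the
Casimir element on $\dg$, and $V^k$ for the level $k$ vacuum module over the
affinization $\fg$ of $\dg$.

Quantum Hamiltonian reduction turns $V^k$ into the universal minimal $W$-algebra
$W^k_{\min}(\dg)$, see~\cite{KW}. Suppose that $k\neq-h^\vee$. For
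$k\notin\ZZ_{\geq0}$ the simplicity problem for this vertex algebra was solved
in~\cite{GK1},~\cite{HR}. For $k\in\ZZ_{\geq0}$, simplicity is equivalent to $V^k$
having length two (\cite{GK1}, Theorem 9.1.2). Our purpose is to give a short
proof of the main theorem of Gorelik and Kac on this question (\cite{GK2},
Theorem 1.2).

\begin{thm}\label{main}
In the unitary type cases, $V^k$ has length two for every $k\in\ZZ_{\geq0}$ such
that $k\geq\frac52-2h^\vee$.
\end{thm}

The next integer level is left as an open problem in Section 3.3 of~\cite{GK2}.
It is the case of equality in our estimates, and we treat it in
Section~\ref{boundary}.

\begin{thm}\label{extra}
In the unitary type cases, $V^k$ also has length two if $k=2-2h^\vee\geq0$.
\end{thm}

In particular, the vacuum modules over the $N=2,3,4$ superconformal algebras are
irreducible for $c=-3,-9,-18$ respectively. These values are among the possible
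exceptions in Corollary 1.1 of~\cite{GK2}.

\subsection{}
The proof in~\cite{GK2} filters $V^k$ by highest weight modules over the whole even
part $\fg_{\bar0}$. It describes their subquotients through the affine Weyl groups
of all components of $\fg_{\bar0}$, and follows the Casimir eigenvalue along the
orbits. This requires a suitable set of simple roots, and its Weyl vector, for
each algebra in~\eqref{list}.

We restrict $V^k$ only to the affinization of $\fs$, and we use only the character
of the restriction. The other simple ideals of $\dg_{\bar0}$ enter just once,
through the sign of their Casimir eigenvalue on the singular vector itself. As a
result, nothing corresponding to Sections 3.4--3.8 of~\cite{GK2} is needed, apart
from the value of $h^\vee$. The theorem comes down to the single line~\eqref{key},
which is the same for all $\dg$.

Three ideas are taken from~\cite{GK2}: to test subquotients by the Casimir
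operator, to bound the degree of a product of odd generators by a quadratic
function (Lemmas 3.9.1, 3.9.2 there), and to use the structure of Weyl modules over
$\hat{\fsl}_2$. That structure is known (\cite{RW},~\cite{M},~\cite{MY}), and
\cite{GK2} obtains it from Kazhdan--Lusztig theory. In the Appendix we derive what
we need from the Kac--Kazhdan determinant formula for $\hat{\fsl}_2$, by the method
of Jantzen~\cite{J} and Rocha-Caridi--Wallach~\cite{RW}.

We do not consider the levels $0\leq k<2-2h^\vee$, or the results of~\cite{GK2} on
vacuum modules of greater length.

\section{Preliminaries}

\subsection{Notation}\label{notation}
Let $e,h,f$ be the standard basis of $\fs$, so that $(e,f)=1$ and $(h,h)=2$. The
description of the algebras~\eqref{list} in~\cite{K1} gives
\[
\dg_{\bar0}=\fs\oplus\fa,\qquad \dg_{\bar1}=\CC^2\otimes U=U_+\oplus U_-,
\]
where $\fa$ is reductive, $U$ is a self-dual $\fa$-module, and $h$ acts on $U_\pm$
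by $\pm1$. The center of $\fa$ is non-zero only for $\fsl(2|N)$ with $N>0$,
including $\spo(2|2)\cong\fsl(2|1)$. It is then spanned by an element $z$ with
eigenvalues $\pm1$ on $U$. In the other cases we put $z:=0$. Set
\[
l:=\dim U,\qquad p:=k+2,\qquad\text{where }k\in\ZZ_{\geq0}.
\]
Taking $x=h$ and $x=z$ in
$\operatorname{str}(\operatorname{ad}x)^2=2h^\vee(x,x)$, we get
\begin{equation}\label{hvee}
2h^\vee=4-l,\qquad\qquad \frac1{(z,z)}=\frac12-\frac2l<\frac12\quad\text{if }z\neq0.
\end{equation}
Thus the hypothesis of Theorem~\ref{main} is $p\geq l+1$, and that of
Theorem~\ref{extra} is $p=l$.

\subsubsection{}
In $\fg=\dg[t^{\pm1}]\oplus\CC K\oplus\CC d$ we write $x(i):=xt^i$, and we let $d$
kill the vacuum vector $\vac$. A vector has \emph{weight} $(m,n)$ if $h$ and $-d$
act on it by $m$ and $n$; we call $n$ its \emph{degree}. It has \emph{charge} $q$ if
$z$ acts on it by $q$.

Fix positive roots for $\fa$. A non-zero vector in a subquotient of $V^k$ is called
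\emph{singular} if it is an eigenvector of the Cartan subalgebra and is killed by
$t\dg[t]$, $e$, $U_+$ and the positive root vectors of $\fa$. Every non-zero
subquotient has a singular vector: take the lowest degree, in it the largest
eigenvalue of $h$, and in the resulting finite-dimensional $\fa$-module a highest
weight vector.

\subsubsection{}
Let $\hs:=\fs[t^{\pm1}]\oplus\CC K\oplus\CC d$. For $m\in\ZZ_{\geq0}$, the
\emph{Weyl module} $N(m,n)$ is the $\hs$-module of level $k$ induced from the
$(m+1)$-dimensional irreducible $\fs$-module placed in degree $n$. Its irreducible
quotient is denoted by $L(m,n)$. We will use that, in the category $\mathcal O$, the
character of a module determines the multiplicities of its irreducible subquotients
(\cite{K2}, Sections 9.6, 9.7).

\section{Proof of Theorem~\ref{main}}

We state three lemmas and deduce the theorem from them. The first two are proved in
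Sections~\ref{pfcas} and~\ref{pfodd}, and the third in the Appendix.

\subsection{Main steps}
Let $S$ be the supersymmetric algebra of
$(\fa\oplus\dg_{\bar1})\otimes t^{-1}\CC[t^{-1}]$, with the adjoint action of
$\fs$, $z$ and $d$.

\begin{lem}\label{cas}
If $v$ is a singular vector of weight $(m,n)$ and charge $q$, then
\[
4pn-m(m+2)\leq l(2n-m)+q^2.
\]
Equality implies $\fa v=0$.
\end{lem}

\begin{lem}\label{odd}
If $S$ has a non-zero vector of weight $(m,n)$ and charge $q$, then
\[
m\leq n\qquad\text{and}\qquad m^2+q^2+lm\leq2ln.
\]
\end{lem}

\begin{lem}\label{weyl}
If $L(m,n)$ is a subquotient of $N(m_0,n_0)$ and $(m,n)\neq(m_0,n_0)$, then
\[
m=m_0+2r,\qquad n=n_0+jr,\qquad m_0+1=jp-r
\]
for some integers $j\geq1$ and $0<r<p$.
\end{lem}

In the last lemma $r(j-1)\leq p(j-1)\leq m_0$. Hence every subquotient $L(m,n)$ of
$N(m_0,n_0)$, including $L(m_0,n_0)$, satisfies
\begin{equation}\label{link}
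4pn-m(m+2)=4pn_0-m_0(m_0+2),\qquad 2n-m\leq2n_0+m_0.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}
Since $z$ commutes with $\hs$, the charge $q$ subspace $V^k[q]$ is an $\hs$-module.
By the PBW theorem,
\begin{equation}\label{char}
\ch V^k[q]=\ch\cU(t^{-1}\fs[t^{-1}])\cdot\ch S[q]=\sum\ch N(m_0,n_0),
\end{equation}
where $(m_0,n_0)$ runs over the highest weights of the irreducible $\fs$-summands of
$S[q]$. There are finitely many of them in each degree.

Let $v$ be a singular vector of weight $(m,n)$ and charge $q$ in a subquotient of
$V^k$. Then $L(m,n)$ is a subquotient of $V^k[q]$, and therefore of one of the
modules $N(m_0,n_0)$ in~\eqref{char}. Substituting~\eqref{link} in Lemma~\ref{cas},
and then applying Lemma~\ref{odd} to $(m_0,n_0)$, we find
\begin{equation}\label{key}
4pn_0\ \leq\ 2ln_0+(m_0^2+q^2+lm_0)+2m_0\ \leq\ (4l+2)\,n_0.
\end{equation}
Since $p\geq l+1$, this forces $n_0=0$, and so $m_0=0$. By Lemma~\ref{weyl}, the
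weight of $v$ is $(0,0)$ or $(2k+2,k+1)$.

All weights of $V^k$ satisfy $m\leq2n$, and the space of weight $(2n,n)$ is spanned
by $e(-1)^n\vac$. Thus both of the above weights have multiplicity one in $V^k$.
Every non-zero subquotient contains one of them, so the length of $V^k$ is at most
two.

Finally, $e(-1)^{k+1}\vac$ is killed by $f(1)$, since $[f(1),e(-1)]=K-h$. It is
killed by the other weight vectors of $t\dg[t]$ because of the bound $m\leq 2n$.
Hence it generates a non-zero proper submodule, and the length is exactly two.
\qed

\subsection{Proof of Lemma~\ref{cas}}\label{pfcas}
The Casimir operator of $\fg$ vanishes on $V^k$. Since $t\dg[t]v=0$, this says that
the Casimir element of $\dg$ acts on $v$ by $2(k+h^\vee)n=(2p-l)n$.

We compute this eigenvalue in a second way. As $U$ is self-dual, the roots of
$U_+$, counted with multiplicity, add up to $\frac l2\theta$. So the usual formula
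on a highest weight vector gives $\frac12m(m+2)-\frac l2m+\omega$, where $\omega$
is the eigenvalue on $v$ of the Casimir element of $\fa$. Comparing, we get
\begin{equation}\label{omega}
4pn-m(m+2)=l(2n-m)+2\omega.
\end{equation}
The module $\cU(\fa)v$ is finite-dimensional, and the roots of $\fa$ have negative
square length. Hence $[\fa,\fa]$ contributes a negative number to $\omega$, unless
it kills $v$. The center contributes $q^2/(z,z)<q^2/2$ if $q\neq0$,
by~\eqref{hvee}, and nothing if $q=0$. Thus $2\omega\leq q^2$, with equality only
if $\fa v=0$.
\qed

\subsection{Proof of Lemma~\ref{odd}}\label{pfodd}
Choose a basis $u_1,\dots,u_l$ of $U$ with $zu_i=\epsilon_iu_i$, and let
$u_i^\pm$ be the corresponding bases of $U_\pm$. It is enough to consider a
monomial. Suppose that it has $\nu_i^\pm$ factors of the form $u_i^\pm(-j)$, and put
$\nu_i:=\nu_i^+-\nu_i^-$. Then $m=\sum\nu_i$ and $q=\sum\epsilon_i\nu_i$. An odd
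factor cannot be repeated, so
\[
2n\ \geq\ \sum_i\bigl(\nu_i^+(\nu_i^++1)+\nu_i^-(\nu_i^-+1)\bigr)
\ \geq\ m+\sum_i\nu_i^2.
\]
The first claim follows from $\nu_i^2\geq\nu_i$. The vectors $(1,\dots,1)$ and
$(\epsilon_1,\dots,\epsilon_l)$ have square length at most $l$, and they are
orthogonal because $U$ is self-dual. Bessel's inequality gives
$m^2+q^2\leq l\sum\nu_i^2$, and the second claim follows.
\qed

\subsection{Remark}
The proofs of both theorems also apply to $D(2|1,a)$ with any
$a\in\CC\setminus\QQ$. Only Lemma~\ref{cas} has to be checked. Here
$(1+a)\omega=\omega_1+a\omega_2$, where $-\omega_1,-\omega_2\in\QQ_{\geq0}$ are the
standard Casimir eigenvalues of the two copies of $\fsl_2$ in $\fa$.
By~\eqref{omega}, $\omega$ is rational. So $\omega=\omega_1=\omega_2\leq0$, and
$\omega=0$ only if $\fa v=0$.

\section{Proof of Theorem~\ref{extra}}\label{boundary}

Let $p=l$, and take $v$, $(m,n)$, $q$ and $(m_0,n_0)$ as in Section~\ref{pfmain}.
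As there, it suffices to prove that $n_0=0$. Assume that $n_0>0$.

\subsection{The case of equality}
Define $D$ by $2n-m=2n_0-m_0+2D$. By Lemma~\ref{weyl}, $D$ is $0$ or $r(j-1)$, so
$pD\leq(p-1)m_0$. Lemma~\ref{cas}, the equality in~\eqref{link} and Lemma~\ref{odd}
give
\[
2pn_0\leq m_0^2+q^2+(2-p)m_0+2pD\leq m_0^2+q^2+pm_0\leq2pn_0.
\]
So all three inequalities are equalities. The first is then equality in
Lemma~\ref{cas}, whence $\fa v=0$ and $q=0$. The third shows that $m_0>0$. The
second now forces $r=p-1$ and $m_0=p(j-1)$. Therefore
\begin{equation}\label{eq}
m>2k+2,\qquad m+2=(j+1)p,\qquad 2pn=m(m+2-p).
\end{equation}

\subsection{A vector of weight $(m+1,n+1)$}
The bracket $U_+\times U_+\to\CC e$ is non-degenerate, so we can choose
$x,y\in U_+$ with $[y,x]=e$. Put
\[
v':=(m-k-1)\,x(-1)v+e(-1)[f,x]\,v.
\]
Then $ev'=e(-1)xv=0$ and $f(1)v'=(m-k-1)[f,x]v+(k-m+1)[f,x]v=0$.

By invariance of the form, $([y,[f,x]],h)=-([y,x],f)=-1$, that is,
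$[y,[f,x]]\in-\frac12h+\fa$. Since $\fa v=0$, we obtain
\[
f(1)\,y\,v'=\bigl(\tfrac m2-k-1\bigr)f(1)e(-1)v
=\bigl(\tfrac m2-k-1\bigr)(k-m)\,v\neq0.
\]
Hence $v'\neq0$, and $L(m+1,n+1)$ is a subquotient of a Weyl module occurring
in~\eqref{char} for some charge. Since $p$ divides $m+2$, Lemma~\ref{weyl} shows
that this Weyl module is $N(m+1,n+1)$. By Lemma~\ref{odd} and~\eqref{eq},
\[
(m+1)(m+1+p)\leq2p(n+1)=m(m+2-p)+2p.
\]
This says $2pm+1\leq p$, which is false.
\qed

\section{Appendix}
Here we prove Lemma~\ref{weyl}. All modules and roots are those of $\hs$. We write
$\rho$ for its Weyl vector and $\delta$ for its minimal positive imaginary root.

For $b\in\ZZ$ let $M_b$ be the Verma module of level $k$ and highest weight
$(b-1,b^2/4p)$, and let $L_b$ be its irreducible quotient. For $b>0$ put
$N_b:=M_b/M_{-b}$. Up to a shift of degree, $N(m_0,n_0)$ is $N_b$ with $b=m_0+1$.

\subsection{Jantzen sum formula}
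By~\cite{KK}, the determinant of the Shapovalov form on the weight space
$M(\lambda)_{\lambda-\eta}$ of a Verma module is a non-zero constant times
\begin{equation}\label{KK}
\prod_{\gamma>0}\ \prod_{s\geq1}
\Bigl((\lambda+\rho,\gamma)-\frac s2(\gamma,\gamma)\Bigr)^{\dim
M(\lambda-s\gamma)_{\lambda-\eta}}.
\end{equation}
Deforming the level to $k+\tau$ gives the Jantzen filtration
$N_b\supset N_b^1\supset N_b^2\supset\cdots$, see~\cite{J}. Here $N_b^1$ is the
maximal proper submodule, and each coefficient of
$\Sigma_b:=\sum_{i\geq1}\ch N_b^i$ is the order at $\tau=0$ of the Shapovalov
determinant on the corresponding weight space of $N_b$. We claim that, with
congruences taken modulo $2p$,
\begin{equation}\label{sum}
\Sigma_b=\sum_{c>b,\ c\equiv-b}\ch N_c\ -\sum_{c>b,\ c\equiv b}\ch N_c.
\end{equation}

To see this, deform the highest weight $\lambda$ of $M_b$ so that
$(\lambda+\rho,\theta)=b+\sigma$ and $(\lambda+\rho,\delta)=p+\tau$. Split
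$M(\lambda)=\cU(t^{-1}\fs[t^{-1}])\otimes\CC[f]$ as $X\oplus Y$, where $X$ involves
the powers $f^i$ with $i<b$, and $Y$ those with $i\geq b$. At $\sigma=0$ the space
$Y$ is a proper submodule, so it lies in the kernel of the form. On each weight
space the Gram matrix is therefore
\[
\begin{pmatrix}A&\sigma B\\ \sigma B^{T}&\sigma C\end{pmatrix},
\]
with $A,B,C$ polynomial in $\sigma,\tau$. At $\sigma=0$, the block $A$ is the
Shapovalov form of the deformed $N_b$. The block $C$ is then a contravariant form on
$Y$, which is the deformed $M_{-b}$, and its value on the generator $f^b$ is
$b!\,(b-1)!\neq0$. Thus, up to a constant, $\det A$ at $\sigma=0$ is the
product~\eqref{KK} for $M_b$ with its power of $\sigma$ removed, divided by the
product~\eqref{KK} for $M_{-b}$.

For $M_b$, the remaining factors that vanish at $\tau=0$ have
$\gamma=i\delta\pm\theta$ with $i\geq1$ and $s=ip\pm b\geq1$. Such a factor equals
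$i\tau$. Its exponents are the weight multiplicities of $M_c$ with $c=-b\mp2ip$, and
the condition $s\geq1$ means $|c|>b$. The same holds for $M_{-b}$, with $c$ replaced
by $-c$. Hence $\Sigma_b$ is the sum of $\ch M_c-\ch M_{-c}$ over all $c\equiv-b$
with $|c|>b$, which is~\eqref{sum}.

\subsection{Proof of Lemma~\ref{weyl}}
If $p$ divides $b$, then $\Sigma_b=0$ and $N_b$ is irreducible. Otherwise write
$b=jp-r$ with $0<r<p$, and set $b':=b+2r$. In the sum of the formulas~\eqref{sum}
for $b$ and $b'$ all terms but one cancel: $\Sigma_b+\Sigma_{b'}=\ch N_{b'}$.
Subtracting $\ch N_{b'}^1$, we get
\[
\sum_{i\geq1}\ch N_b^i+\sum_{i\geq2}\ch N_{b'}^i=\ch L_{b'}.
\]
So $N_b^1$ has no irreducible subquotient other than $L_{b'}$. The highest weights
of $L_{b'}$ and $L_b$ differ by $(2r,jr)$, as required.
\qed

\begin{thebibliography}{GK2}

\bibitem[GK1]{GK1} M.~Gorelik, V.~G.~Kac, \emph{On simplicity of vacuum modules},
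Adv. Math. 211 (2007), 621--677.

\bibitem[GK2]{GK2} M.~Gorelik, V.~G.~Kac, \emph{On simplicity of universal minimal
$W$-algebras}, arXiv:2307.14220.

\bibitem[HR]{HR} C.~Hoyt, S.~Reif, \emph{Simplicity of vacuum modules over affine
Lie superalgebras}, J. Algebra 321 (2009); arXiv:0806.2605.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture
Notes in Math. 750, Springer, 1979.

\bibitem[K1]{K1} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[K2]{K2} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[KK]{KK} V.~G.~Kac, D.~A.~Kazhdan, \emph{Structure of representations with
highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.

\bibitem[KW]{KW} V.~G.~Kac, M.~Wakimoto, \emph{Quantum reduction and representation
theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

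\bibitem[M]{M} F.~G.~Malikov, \emph{Verma modules over Kac--Moody algebras of
rank~2}, Leningrad Math. J. 2 (1991), 269--286.

\bibitem[MY]{MY} R.~McRae, J.~Yang, \emph{The non-semisimple Kazhdan--Lusztig
category for affine $\fsl_2$ at admissible levels}, arXiv:2312.01088.

\bibitem[RW]{RW} A.~Rocha-Caridi, N.~R.~Wallach, \emph{Highest weight modules over
graded Lie algebras: resolutions, filtrations and character formulas}, Trans. Amer.
Math. Soc. 277 (1983), 133--162.

\end{thebibliography}
\end{document}
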